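\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\MGH{\overline M^{GH}}
\def\MGIT{\overline M^{GIT}}
\def\KM{\overline{\mathcal KM}}
\DeclareMathOperator{\Ric}{Ric}

\title{Gromov-Hausdorff limits of K\"ahler-Einstein intersections of two quadrics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Spotti and Sun which identifies, in every dimension, the Gromov-Hausdorff compactification of the moduli space of K\"ahler-Einstein del Pezzo manifolds of degree four with the GIT quotient of pencils of quadrics. Such a manifold is a finite cover of projective space. The Ding-Tian inequality, applied once on the cover and once on the base, bounds the K\"ahler-Einstein potential by a dimensional constant, and the limits can be read off from this bound.
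\end{abstract}

\section{Introduction}

By the work of Donaldson and Sun \cite{DS}, a Gromov-Hausdorff (GH) limit of K\"ahler-Einstein (KE) Fano manifolds is a $\Q$-Fano variety with a weak KE metric. Adding these limits to a moduli space of KE Fano manifolds makes it compact, and the result is homeomorphic to the corresponding moduli space of smoothable K-polystable varieties \cite{LWX,O,SSY}. The general theory does not tell us which varieties are added. For a concrete family, the main difficulty is to show that the limits still lie in the original projective space.

We consider \emph{del Pezzo manifolds of degree four} and dimension $n\geq2$, that is, smooth complete intersections of two quadrics in $\P^{n+2}$. They all admit KE metrics \cite{AGP}. Write $\MGH$ for the GH compactification of their moduli space, $\KM$ for their K-moduli space, and
$$\MGIT=Gr(2,Sym^2\C^{n+3})/\!/SL(n+3,\C)$$
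for the quotient with respect to the Pl\"ucker linearization. Our purpose is to reprove the main theorem of \cite{SS}.

\begin{thm}[Spotti-Sun]\label{main}
Let $n\geq2$. Every $Z\in\MGH$ is isomorphic to the base locus of a GIT polystable pencil of quadrics in $\P^{n+2}$, and sending $Z$ to this pencil defines a homeomorphism $\MGH\to\MGIT$. Consequently $\MGIT\cong\KM$.
\end{thm}

The case $n=2$ is due to Mabuchi and Mukai \cite{MM}; see also \cite{OSS}. The proof in \cite{SS} studies the singularities of $Z$. It combines metric tangent cones with Liu's volume estimate \cite{Liu} to show that the limit of $\O(1)$ is Cartier, with a separate argument for $n=3$. It then uses T.~Fujita's classification of singular del Pezzo varieties and the CM line bundle. The index bound can now be shortened by the finite degree formula for normalized volumes \cite{XZ}. Another proof can be assembled from K.~Fujita's theorem on log Fano hyperplane arrangements \cite{KF}, the behaviour of K-polystability under finite covers \cite{LZ,Zh}, and the separatedness of K-moduli.

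Our proof of the homeomorphism uses none of these tools. It treats all dimensions together and rests on one estimate.

\begin{thm}\label{estimate}
There is a constant $C$, depending only on $n$, with the following property. Let $X\subset\P^{n+2}$ be a smooth complete intersection of two diagonal quadrics, and let $h$ be a Hermitian metric on $\O_X(1)$ whose curvature is KE. Rescale the coordinates so that $\sup_X|x_i|_h=1$ for every $i$. Then
$$C^{-1}\leq\sum_i|x_i|_h^2\leq n+3\quad\text{on }X.$$
\end{thm}

Thus $h$ is uniformly equivalent to the Fubini-Study metric on $\O(1)$, however close $X$ is to being singular. The idea is as follows. Squaring the coordinates gives a finite map $X\to\P^n$ between two KE manifolds. Each of the two metrics minimizes its own Ding functional, and each can serve as a competitor for the other. The two inequalities contain the same energy with different coefficients, so together they bound it. The same bound controls the Kempf-Ness function of the pencil, which accounts for the appearance of GIT.

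The closest earlier argument is that of Arezzo, Ghigi and Pirola \cite[Theorem 2.2]{AGP}. They pull back the lower bound for the Ding functional from the base of a Galois cover to prove existence on a fixed manifold, with constants depending on that manifold. Related ideas appear in \cite{KF} and in the height bounds of Andreasson and Berman \cite{AB}. The new point here is that using both inequalities, in coordinates normalized by the KE metric, gives constants that are uniform over the moduli space. The principle that a bound on potentials determines the GH limit is taken from \cite[Section 3]{SSY}, and the concluding topological argument is that of \cite{OSS,SS}.

Section \ref{prelim} lists the background we need, Section \ref{apriori} proves Theorem \ref{estimate}, and Section \ref{moduli} deduces Theorem \ref{main}.

\section{Energy, GH limits and diagonal pencils}\label{prelim}

We put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and normalize Ricci forms to represent $c_1$. Let $\eta$ be a closed semipositive $(1,1)$-form of positive volume on a compact K\"ahler $n$-fold, and set $\mu_\eta=\eta^n/\int\eta^n$. The \emph{energy} of a continuous $\eta$-plurisubharmonic ($\eta$-psh) function $v$ is
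$$E_\eta(v)=\frac{1}{(n+1)\int\eta^n}\sum_{j=0}^n\int v\,(\eta+dd^cv)^j\wedge\eta^{n-j}.$$
It is increasing in $v$, is unchanged by pull-back under a finite cover, and satisfies $E_\eta(v+c)=E_\eta(v)+c$ for constants $c$. For smooth $w$ it satisfies the cocycle identity
\begin{equation}\label{cocycle}
E_\eta(v)=E_\eta(w)+E_{\eta+dd^cw}(v-w).
\end{equation}

The estimate comes from two classical inequalities.

\begin{thm}[\cite{BM,DT}]\label{classical}
Let $(M,\eta)$ be a compact K\"ahler $n$-fold with $\Ric\eta=\lambda\eta$ and $\lambda>0$. There is a constant $A$, depending only on $n$ and $\lambda$, such that
\begin{equation}\label{green}
\sup_M v\leq\int_M v\,d\mu_\eta+A
\end{equation}
for every $\eta$-psh function $v$. If $v$ is also continuous, then
\begin{equation}\label{ding}
\int_M e^{-\lambda v}\,d\mu_\eta\leq e^{-\lambda E_\eta(v)}.
\end{equation}
\end{thm}

The first follows from Myers' theorem and the lower bound for the Green function. The second is the Ding-Tian inequality, which says that a KE metric minimizes the Ding functional. It extends from smooth to continuous potentials by uniform approximation.

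As in \cite{OSS,SS}, points of $\MGH$ are taken up to biholomorphic isometry, and convergence includes convergence of the complex structures. This space is compact and metrizable, and the smooth manifolds are dense in it. We use the following general facts, all of which are also used in \cite{SS}.

\begin{thm}\label{general}
Let $Z$ be the GH limit of a sequence of $n$-dimensional KE Fano manifolds $X_k$.
\begin{enumerate}
\item \emph{(\cite{DS}; see \cite[Proposition 2.2]{OSS}.)} $Z$ is a $\Q$-Fano variety with a weak KE metric. There is an integer $m$ such that, along a subsequence, the images of $X_k$ under the embeddings given by suitable $L^2$-orthonormal bases of $H^0(X_k,-mK_{X_k})$ converge to an embedded copy of $Z$.
\item \emph{(\cite{BM,Bern,BBEGZ}.)} The weak KE metric on $Z$ is unique up to automorphism.
\item \emph{(\cite{Ber}.)} A normal test configuration for $(Z,-K_Z)$ with zero Donaldson-Futaki invariant has central fibre isomorphic to $Z$.
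\end{enumerate}
\end{thm}

From now on $N=n+3$. For an $(n+1)$-dimensional subspace $V\subset\C^N$, let $\Lambda_V$ be the pencil of quadrics $\sum c_ix_i^2$ such that $\sum c_iy_i$ vanishes on $V$. Let $X_V\subset\P^{N-1}$ be its base scheme. The map
$$\pi:X_V\longrightarrow\P(V),\qquad y_i=x_i^2,$$
is the quotient by the group $G$ of sign changes of the coordinates. In particular $X_V$ is always an $n$-dimensional complete intersection. Given a basis $Q_1,Q_2$ of $\Lambda_V$, let $a_i\in\C^2$ be the pair of coefficients of $x_i^2$.

Every smooth complete intersection of two quadrics has the form $X_V$ in suitable coordinates, with the $a_i$ pairwise linearly independent, and it has finite automorphism group \cite{Reid}. We need two more standard facts; compare \cite{AL}.

\begin{lem}\label{pencils}
\begin{enumerate}
\item Suppose all $a_i$ are non-zero. Suppose that either each point of $\P^1$ occurs fewer than $N/2$ times among the $[a_i]$, or two points occur $N/2$ times each. Then $\Lambda_V$ is GIT polystable.
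\item If two $\Q$-Fano complete intersections of two quadrics are isomorphic, their pencils lie in the same $SL(N,\C)$-orbit.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The hypothesis says that $([a_i])\in(\P^1)^N$ is polystable for $SL(2,\C)$. By the Kempf-Ness theorem \cite{MFK}, we can change the basis of $\Lambda_V$ and rescale the coordinates so that $|a_i|=1$ and $\sum a_ia_i^*=\frac N2\mathrm{Id}$. The diagonal matrices $Q_1,Q_2$ are then orthogonal, have equal norm, and satisfy $Q_1Q_1^*+Q_2Q_2^*=\mathrm{Id}$. So $\Lambda_V$ is a zero of the moment map for $SU(N)$, and hence is polystable.

(2) The Picard group of a $\Q$-Fano variety is torsion free \cite[Proposition 2.1.2]{IP}, and here $-K=\O(n-1)$. So an isomorphism preserves $\O(1)$. Complete intersections are linearly normal, so the isomorphism is projective linear, and it identifies the quadrics in the two ideals.
\end{proof}

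\section{A uniform bound for the KE potential}\label{apriori}

Let $X=X_V$ be smooth, and let $\omega\in c_1(\O_X(2))$ be a KE metric, with $\mu=\mu_\omega$. Then $\Ric\omega=\gamma\omega$, where
$$\gamma=\frac{n-1}{2}=n+1-\frac N2.$$
Let $\theta\in c_1(\O_{\P(V)}(1))$ be the Fubini-Study metric given by the standard norm of $\C^N$, so that $\Ric\theta=(n+1)\theta$. Fix $A=A(n)$ for which \eqref{green} holds on both $X$ and $\P(V)$.

Choose a Hermitian metric $h$ on $\O_X(1)$ with curvature $\omega/2$, and put
$$\rho_i=|x_i|_h^2,\qquad u=-\log\sum_{i=1}^N\rho_i^2 .$$
Then $u$ is smooth on $X$ and $\omega=\pi^*\theta+dd^cu$. Since $Aut(X)$ is finite, uniqueness shows that $\omega$ is $G$-invariant. A sign change therefore multiplies $h$ by a positive constant, which is $1$ because the sign change is an involution. Hence $u$ is $G$-invariant and descends to a continuous $\theta$-psh function on $\P(V)$, also denoted by $u$.

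The next inequality is the heart of the paper. It holds for any scaling of the coordinates.

\begin{prop}\label{key}
$\displaystyle E_\theta(u)\leq-\frac2N\sum_{i=1}^N\int_X\log\rho_i\,d\mu.$
\end{prop}

\begin{proof}
We first compare the two volume forms. By the residue formula, $\Omega=dx_3\wedge\dots\wedge dx_N/(x_1x_2)$ extends to a nowhere vanishing holomorphic form on the punctured affine cone over $X$. The functions $y_3,\dots,y_N$ are linear coordinates on $V$, and
$$dy_3\wedge\dots\wedge dy_N=2^{n+1}x_1\cdots x_N\,\Omega.$$
So the Jacobian of $\pi$ is a constant multiple of $x_1\cdots x_N$. It follows that the ratio of $\pi^*\theta^n$ to $e^{(n+1)u}\rho_1\cdots\rho_N\,\omega^n$ is smooth and positive on $X$. Away from the coordinate hyperplanes, the Ricci form of the second volume form is
$$\gamma\omega-(n+1)(\omega-\pi^*\theta)+\tfrac N2\omega=(n+1)\pi^*\theta,$$
which is also the Ricci form of the first. The ratio is therefore constant: for some $c>0$,
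\begin{equation}\label{volume}
\mu_{\pi^*\theta}=c\,e^{(n+1)u}\rho_1\cdots\rho_N\,\mu .
\end{equation}

Write $E=E_\theta(u)$. The function $-u$ is $\omega$-psh, and $E_\omega(-u)=-E$ by \eqref{cocycle}. Integrate \eqref{volume}, use $\rho_i\leq e^{-u/2}$, and apply \eqref{ding} \emph{on $X$} to $-u$:
$$1\leq c\int_Xe^{\gamma u}\,d\mu\leq c\,e^{\gamma E}.$$
Now apply \eqref{ding} \emph{on $\P(V)$} to $u$, and then use \eqref{volume} and Jensen's inequality:
$$e^{-(n+1)E}\geq\int_{\P(V)}e^{-(n+1)u}\,d\mu_\theta
=c\int_X\rho_1\cdots\rho_N\,d\mu
\geq c\,\exp\Big(\sum_i\int_X\log\rho_i\,d\mu\Big).$$
Substituting $c\geq e^{-\gamma E}$ and $n+1-\gamma=N/2$ gives the result.
\end{proof}

Call the coordinates \emph{normalized} if $\sup_X\rho_i=1$ for all $i$. This can always be arranged by rescaling the $x_i$, which changes $V$ but keeps the quadrics diagonal. Each $\log\rho_i$ is $\omega$-psh, so in normalized coordinates \eqref{green} gives
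\begin{equation}\label{lower}
\int_X\log\rho_i\,d\mu\geq-A,\qquad\text{while}\qquad u\geq-\log N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{estimate}]
By Proposition \ref{key} and \eqref{lower}, the function $v=u+\log N$ satisfies $v\geq0$ and $E_\theta(v)\leq2A+\log N$. Every term in the definition of $E_\theta(v)$ is non-negative, so $\int v\,d\mu_\theta\leq(n+1)E_\theta(v)$. By \eqref{green} on $\P(V)$,
$$\sup u\leq\sup v\leq A+(n+1)(2A+\log N).$$
Since $e^{-u/2}\leq\sum\rho_i\leq N$, the theorem follows.
\end{proof}

Applying Proposition \ref{key} to the other scalings of the coordinates gives a bound of Kempf-Ness type. For $t\in(0,\infty)^N$, let $D_V(t)$ be the determinant of the Hermitian form $\sum t_i|y_i|^2$ on $V$, computed in a basis orthonormal for $\sum|y_i|^2$.

\begin{cor}\label{KN}
In normalized coordinates, for all $t\in(0,\infty)^N$,
$$\frac1{n+1}\log D_V(t)\geq\frac1N\sum_i\log t_i-2A-\log N.$$
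\end{cor}

\begin{proof}
Let $w=\log\big(\sum t_i|y_i|^2/\sum|y_i|^2\big)$ on $\P(V)$. Replacing $x_i$ by $t_i^{1/4}x_i$ replaces $\rho_i$, $u$, $\theta$ by $t_i^{1/2}\rho_i$, $u-w$, $\theta+dd^cw$. Proposition \ref{key} in these coordinates, together with \eqref{cocycle} and \eqref{lower}, gives
$$E_\theta(u)-E_\theta(w)=E_{\theta+dd^cw}(u-w)\leq2A-\frac1N\sum_i\log t_i.$$
As $E_\theta(u)\geq-\log N$, it remains to check that $E_\theta(w)=\frac1{n+1}\log D_V(t)$. In suitable unitary coordinates $z_0,\dots,z_n$ on $V$ we have $w=\log\big(\sum e^{s_j}|z_j|^2/\sum|z_j|^2\big)$, with $\sum s_j=\log D_V(t)$. The energy vanishes at $s=0$, and by symmetry
$$\frac{\partial}{\partial s_j}E_\theta(w)=\int\frac{e^{s_j}|z_j|^2}{\sum_le^{s_l}|z_l|^2}\,d\mu_{\theta+dd^cw}=\frac1{n+1}.\qedhere$$
\end{proof}

\section{KE moduli of intersections of two quadrics}\label{moduli}

Let $(X_k,\omega_k)$ be smooth KE intersections of two quadrics with GH limit $Z$. Write $X_k=X_{V_k}$ in normalized coordinates, and pass to a subsequence such that $V_k\to V$ in the Grassmannian. We show that $Z\cong X_V$ and that $\Lambda_V$ is polystable.

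\subsection{The GH limit and its pencil}

\begin{lem}\label{semistable}
For the pencil $\Lambda_V$, all $a_i$ are non-zero, and no point of $\P^1$ occurs more than $N/2$ times among the $[a_i]$. Moreover $X_V$ is reduced.
\end{lem}

\begin{proof}
By continuity, the inequality of Corollary \ref{KN} holds for $V$. Given $J\subset\{1,\dots,N\}$, let $d(J)$ be the dimension of the span of the $y_j|_V$ with $j\in J$. Take $t_j=T$ for $j\in J$ and $t_j=1$ otherwise. Then $D_V(t)=O(T^{d(J)})$ as $T\to\infty$, so $d(J)\geq(N-2)|J|/N$. Equivalently,
$$\dim\{Q\in\Lambda_V:\ Q\text{ involves only the }x_j\text{ with }j\in J\}=|J|-d(J)\leq\frac{2|J|}N.$$
Hence every variable occurs in the pencil, and every non-zero member involves at least $N/2$ variables. These are the two assertions about the $a_i$.

In particular no $x_i^2$ belongs to $\Lambda_V$, so no $y_i$ vanishes identically on $V$. Thus $\pi$ is \'etale over a dense open subset of $\P(V)$. So the complete intersection $X_V$ is generically reduced, and therefore reduced.
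\end{proof}

\begin{prop}\label{limit}
$Z$ is isomorphic to $X_V$.
\end{prop}

\begin{proof}
Take $m$ from Theorem \ref{general}(1) and put $\ell=m(n-1)$, so that $-mK_{X_k}=\O_{X_k}(\ell)$. Up to a constant factor, which does not affect the embeddings, the $L^2$ norm in that theorem is given by $\|f\|_k^2=\int|f|_{h_k}^2\,d\mu_{\omega_k}$. Applying \eqref{green} to the $\omega_k$-psh function $\frac2\ell\log|f|_{h_k}^2$, and then Jensen's inequality, we get
$$\|f\|_k^2\leq\sup_{X_k}|f|_{h_k}^2\leq e^{\ell A/2}\|f\|_k^2.$$
Put $|f|_{FS}=|f(x)|/|x|^\ell$. Then $|f|_{h_k}^2=(\sum\rho_i)^\ell|f|_{FS}^2$. By Theorem \ref{estimate}, the norms $\|f\|_k$ and $\sup_{X_k}|f|_{FS}$ are therefore equivalent, uniformly in $k$.

Choose a space $W$ of homogeneous polynomials of degree $\ell$ which restricts isomorphically onto $H^0(X_V,\O(\ell))$. Since $X_V$ is reduced, $\sup_{X_V}|f|_{FS}$ is a norm on $W$. Since $V_k\to V$, taking square roots of coordinates shows that $X_k\to X_V$ in the Hausdorff distance on $\P^{N-1}$. So $\sup_{X_k}|f|_{FS}$ converges to this norm, uniformly on bounded subsets of $W$.

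For large $k$ it follows that $W\to H^0(X_k,\O(\ell))$ is injective. It is bijective because complete intersections of the same type have the same Hilbert function. Moreover the norms $\|\cdot\|_k$ are uniformly equivalent to a fixed norm on $W$. Hence a subsequence of the orthonormal bases in Theorem \ref{general}(1) converges to a basis of $W$. This basis embeds $X_V$, and the images of the $X_k$ converge as sets to the image of $X_V$. They also converge to a copy of $Z$. As both limits are reduced, $Z\cong X_V$.
\end{proof}

\begin{prop}\label{polystable}
The pencil $\Lambda_V$ is GIT polystable.
\end{prop}

\begin{proof}
By Lemmas \ref{pencils}(1) and \ref{semistable}, we may assume that some point occurs exactly $N/2$ times among the $[a_i]$. (This cannot happen when $n$ is even.) Let $I$ be the corresponding set of indices and $J$ its complement. After rescaling the coordinates, $X_V$ is the fibre at $\tau=1$ of the flat family
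$$\sum_{j\in J}x_j^2=0,\qquad\sum_{i\in I}x_i^2+\tau^4\sum_{j\in J}b_jx_j^2=0\qquad(\tau\in\C),$$
for some constants $b_j$. Let $\C^*$ act with weight $1$ on $\tau$ and the $x_i$, $i\in I$, and with weight $-1$ on the $x_j$, $j\in J$. This makes the family a test configuration for $Z\cong X_V$, with central fibre
$$Y=\Big\{\sum_{i\in I}x_i^2=\sum_{j\in J}x_j^2=0\Big\}.$$
The total space is normal, because $Y$ is reduced and the other fibres are normal.

Exchanging the two groups of variables is an automorphism of $Y$ that negates all weights. So the total weight on $H^0(Y,\O(p))$ is zero for every $p$, and the Donaldson-Futaki invariant vanishes. By Theorem \ref{general}(3), $X_V\cong Y$. By Lemma \ref{pencils}, the pencil of $Y$ is polystable and $\Lambda_V$ lies in its orbit.
\end{proof}

\subsection{Comparison of the two compactifications}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{limit} and \ref{polystable}, every $Z\in\MGH$ is isomorphic to the base locus of a polystable pencil. By Lemma \ref{pencils}(2), the orbit of this pencil depends only on $Z$. This defines a map $\Phi:\MGH\to\MGIT$. It is injective by Theorem \ref{general}(2), since distinct polystable orbits give distinct points of $\MGIT$.

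Suppose smooth manifolds $X_k$ converge to $Z$. Every subsequence has a further subsequence along which $\Lambda_{V_k}\to\Lambda_V$, where $\Lambda_V$ is polystable and represents $\Phi(Z)$. The quotient map is continuous on the semistable locus, so $\Phi(X_k)\to\Phi(Z)$. Since the smooth manifolds are dense in $\MGH$ and both spaces are metrizable, a diagonal argument shows that $\Phi$ is continuous.

The image of $\Phi$ is compact. By \cite{AGP} it contains all pencils with smooth base locus, and these are dense. So $\Phi$ is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. The last assertion follows, as in \cite{SS}, from the general homeomorphism $\MGH\cong\KM$ of \cite{LWX,O,SSY}.
\end{proof}

\begin{rmk}
As in \cite{SS}, one smooth KE example in each dimension can replace the theorem of \cite{AGP}. Indeed, if $\Phi(Z)$ is the class of a smooth $X$, then $Z\cong X$ because both pencils are polystable. So the KE locus is closed in the connected moduli space of smooth intersections. It is also open, by the implicit function theorem and the finiteness of the automorphism groups.
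\end{rmk}

\begin{rmk}
The general theory of K-moduli \cite{Xu} makes the identification $\MGIT\cong\KM$ algebraic. A semistable pencil degenerates to a polystable one, so by openness of K-semistability its base locus $X$ is a K-semistable Fano complete intersection. The universal family thus induces a morphism $\MGIT\to\KM$, which is bijective by Theorem \ref{main}. Since $H^1(X,\O(2))=0$ and $H^1(X,T_{\P^{n+2}}|_X)=0$, the deformations of $X$ are unobstructed. Hence $\KM$ is normal, and the morphism is an isomorphism by Zariski's main theorem.
\end{rmk}

\end{document}
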